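\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide, amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}

\title{The dimension of sets with cube-avoiding sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an abelian group of order $N \ge 3$ and let $Z_0 \subset G$ lie in no coset of a proper subgroup. Karam and Keevash showed that sets $E_1,\dots,E_d \subset G^n$ whose sumset avoids $Z_0^n$ are contained, up to density $\e$, in sets with the same property that depend on boundedly many coordinates. Their bound is of tower type. We prove that $\e^{-\gamma_N+o(1)}$ coordinates suffice, uniformly in $d$, for an explicit exponent $\gamma_N \sim \frac12 N^2 \log N$, and that this exponent is best possible for every $N$. In particular, the logarithmic bound that they asked about does not hold. We also determine which functions of two variables can replace addition in their theorem.
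\end{abstract}

\section{Introduction}

A recurring phenomenon in the combinatorics of product spaces is that dense sets can avoid a coordinatewise pattern only because of what happens in a few coordinates. Results of this kind are usually proved by regularity arguments, which leave a basic question open: how many coordinates are really needed?

We will study this question for the following theorem of Karam and Keevash \cite{KK}. Let $G$ be a finite abelian group, and call a non-empty set $Z_0 \subset G$ \emph{admissible} if it lies in no coset of a proper subgroup. For $d \ge 2$ and $\e>0$, let $C(d,G,Z_0,\e)$ be the least $C$ with the following property: for every $n$ and all $E_1,\dots,E_d \subset G^n$ with $(E_1+\dots+E_d) \cap Z_0^n = \emptyset$, one can find $I \subset [n]$ with $0<|I| \le C$ and $E_1',\dots,E_d' \subset G^I$ such that
\[ |E_k \setminus (E_k' \times G^{I^c})| \le \e |G|^n \ \text{ for all } k \in [d], \qquad (E_1'+\dots+E_d') \cap Z_0^I = \emptyset. \]
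The main result of \cite{KK} is that $C(d,G,Z_0,\e)$ is finite for admissible $Z_0$. Its proof combines a regularity lemma with a theorem of H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}, and yields a bound of tower type. In the other direction, Karam and Keevash gave an example needing $\Omega(\log \e^{-1})$ coordinates, and asked \cite[Question 4.1]{KK} whether this is the truth for two summands in $\Z_p^n$.

The closest other work concerns independent sets in graph powers. Dinur, Friedgut and Regev \cite{DFR} showed that these are almost contained in sets that depend on few coordinates and span \emph{few} edges. For this weaker conclusion polynomially many coordinates suffice, also for pairs of sets \cite[Theorem 2.1]{FR}. Friedgut and Regev \cite[Corollary 3.2]{FR} obtained approximating sets that span \emph{no} edges, which is the analogue of the requirement above, with a number of coordinates bounded by a tower of height $O(\log \e^{-1})$. A more recent approach of Alekseev and Filmus \cite{AF} also gives bounds of tower type.

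\subsection{Results}

We will show that the correct dependence on $\e$ is polynomial, and find the exponent. For integers $N \ge 3$ and $1 \le k \le (N-1)/2$, let $\beta_{N,k}$ be the solution $\beta \in (0,1)$ of
\begin{equation} \label{eq:beta}
2\,(k(k+1))^{\beta/2} + (N-2k-1) = N^{\beta}.
\end{equation}
There is exactly one, as the ratio of the left side to the right side is strictly decreasing in $\beta$, is above $1$ at $\beta=0$ and is below $1$ at $\beta=1$. Put
\[ \beta_N = \max_k \beta_{N,k}, \qquad \gamma_N = \frac{\beta_N}{1-\beta_N}. \]
For instance $\gamma_3 = \log 4/\log(9/8) \approx 11.77$, and we will see that $\gamma_N = (\frac12+o(1))N^2 \log N$. We begin with two summands. (Groups of order at most $2$ can be ignored, as their only admissible subset is the whole group.)

\begin{theorem} \label{thm:two}
For every $N \ge 3$ there is $K=K(N)$ such that the following hold for $0<\e \le 1/3$.
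\begin{enumerate}[(i)]
\item If $G$ is an abelian group of order $N$ and $Z_0 \subset G$ is admissible then
\[ C(2,G,Z_0,\e) \le K \e^{-\gamma_N} (\log \e^{-1})^{\gamma_N+1}. \]
\item $C(2,\Z_N,\{0,1\},\e) \ge K^{-1} \e^{-\gamma_N} (\log \e^{-1})^{-K}$.
\end{enumerate}
\end{theorem}

Thus for every odd prime $p$ the best possible constant $C(p,\e)$ in \cite[Theorem 1.1]{KK} is $\e^{-\gamma_p+o(1)}$. Our next result says that further summands cost nothing, and that a logarithmic bound fails in every non-trivial case.

\begin{theorem} \label{thm:several}
Let $G$ be an abelian group of order $N \ge 3$, let $Z_0 \subset G$ be admissible, let $d \ge 2$ and let $0<\e \le 1/3$.
\begin{enumerate}[(i)]
\item $C(d,G,Z_0,\e) \le K \e^{-\gamma_N} (\log \e^{-1})^{\gamma_N+1}$, where $K$ depends only on $N$.
\item If $Z_0 \ne G$ then $C(d,G,Z_0,\e) \ge c\, \e^{-1/(d \log_2 N)}$, where $c=c(d,N)>0$.
\end{enumerate}
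\end{theorem}

Karam and Keevash also posed the problem of replacing addition by a general function $f: X \times Y \to Z$ of non-empty finite sets, applied coordinatewise. Given $Z_0 \subset Z$, let $C(f,Z_0,\e)$ be the least $C$, possibly infinite, such that for every $n$ and all $E \subset X^n$, $F \subset Y^n$ with $f^{\otimes n}(E \times F) \cap Z_0^n = \emptyset$ there are $I \subset [n]$ with $0<|I| \le C$ and $E' \subset X^I$, $F' \subset Y^I$ with $f^{\otimes I}(E' \times F') \cap Z_0^I = \emptyset$ and
\begin{equation} \label{eq:approx}
|E \setminus (E' \times X^{I^c})| \le \e |X|^n, \qquad |F \setminus (F' \times Y^{I^c})| \le \e |Y|^n.
\end{equation}
The following characterisation solves this problem. It also answers their question on latin squares \cite[Question 4.3]{KK}, as we explain in Section \ref{sec:functions}.

\begin{theorem} \label{thm:functions}
Let $\sigma$ be the maximum of $|A|/|X|+|B|/|Y|$ over non-empty $A \subset X$ and $B \subset Y$ with $f(A \times B) \cap Z_0 = \emptyset$, or $0$ if there are no such sets. Then for small $\e$ the quantity $C(f,Z_0,\e)$ is at most $\e^{-O(1)}$ if $\sigma<1$, is infinite if $\sigma=1$, and is $O(\log \e^{-1})$ if $\sigma>1$.
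\end{theorem}

Finiteness for $\sigma>1$ is \cite[Proposition 4.2]{KK}.

Our proofs use neither regularity nor Fourier analysis. Instead we delete one coordinate at a time, and control the cost of each deletion by ranks of matrices. Section \ref{sec:two} carries this out for two summands. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:ext} treats several summands and general functions. We end in Section \ref{sec:further} with what remains open.

\subsection{Notation and conventions}

We write $I^c = [n] \setminus I$, and logarithms are natural unless a base is shown. We view $R \subset X \times Y$ as a bipartite graph with disjoint sides $X$ and $Y$, write $x \sim y$ for $(x,y) \in R$, and write $\Gamma(A)$ for the set of neighbours of a set $A$. A \emph{pair} $(A,B)$ always has $A \subset X$ and $B \subset Y$; it is \emph{independent} if it spans no edge. In the product $R \times R'$ we have $(x,x') \sim (y,y')$ when $x \sim y$ and $x' \sim y'$, and $R^n$ is the $n$-fold product. The \emph{sum graph} of $(G,Z_0)$ has two copies of $G$ as its sides, with $x \sim y$ when $x+y \in Z_0$. So $E+F$ avoids $Z_0^n$ exactly when $(E,F)$ is independent in its $n$th power. For $E \subset X^n$ we denote by $E^{(j)} \subset X^{n-1}$ the projection of $E$ that forgets coordinate $j$.

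\section{Two summands} \label{sec:two}

This section is devoted to Theorem \ref{thm:two}(i). The first subsection introduces a variant of the matching number. The second deduces the theorem from a proposition saying that this quantity is small for most projections of an independent pair. The third proves that proposition from two ingredients, namely (i) a rank inequality in one dimension, and (ii) the fact that such inequalities pass to products. These are established in the last two subsections.

\subsection{Flows and balanced pairs}

A \emph{flow} on a pair $(A,B)$ is a non-negative function $\pi$ on the edges between $A$ and $B$. We write $\pi(v)$ for its total at a vertex $v$, and call $\pi$ \emph{uniform} if this total is $1$ on $A$ and $|A|/|B|$ on $B$. Let
\[ \Phi(A,B) = \sup_\pi \sum_{x,y} \frac{\pi(x,y)}{\sqrt{\pi(x)\pi(y)}}, \]
where $\pi$ ranges over all flows on $(A,B)$ and the sum is over edges with $\pi(x,y)>0$. Clearly $\Phi(A,B)$ is monotone in $A$ and $B$, and is at least the size of any matching between them.

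\begin{definition}
A pair of non-empty sets is \emph{balanced} if it induces a connected graph and has a uniform flow that is positive on every edge. A graph $R \subset X \times Y$ is \emph{$N$-balanced} if $|X|=|Y|=N$ and $(X,Y)$ is balanced.
\end{definition}

These notions are symmetric in the two sides, as flows can be rescaled. A connected regular graph with sides of size $N$ is $N$-balanced. This includes the sum graph of an admissible set $Z_0$, which is connected because $Z_0-Z_0$ generates $G$. The next lemma is a form of a standard decomposition of bipartite graphs.

\begin{lemma} \label{lem:decomp}
Let $(A,B)$ be a pair in a bipartite graph.
\begin{enumerate}[(i)]
\item If $\emptyset \ne B \subset \Gamma(A)$, then $(A,B)$ is balanced if and only if $|\Gamma(A') \cap B|/|B| > |A'|/|A|$ for every non-empty proper subset $A'$ of $A$.
\item There are disjoint balanced pairs $(A_1,B_1),\dots,(A_q,B_q)$ inside $(A,B)$, with no edge between $A_k$ and $B_l$ for $k<l$, such that $\Phi(A,B) \le \sum_k \sqrt{|A_k||B_k|}$.
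\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a positive uniform flow gives $|A'| \le |\Gamma(A') \cap B|\,|A|/|B|$. Equality would mean that no edge joins $\Gamma(A') \cap B$ to $A \setminus A'$, contrary to connectedness. Conversely, assume the strict inequalities and place a small positive weight on each edge. The totals still required at the vertices satisfy Hall's condition, so the weighted form of Hall's theorem completes this to a uniform flow. If the graph were disconnected, summing the strict inequalities over its components would give $1>1$.

For (ii), we may discard all vertices that are isolated in $(A,B)$. Among the non-empty $A_1 \subset A$ minimising $\rho_1 = |\Gamma(A_1) \cap B|/|A_1|$ choose one that is minimal under inclusion, and let $B_1 = \Gamma(A_1) \cap B$. This pair is balanced by (i). After its removal, each $A' \subset A \setminus A_1$ still has at least $\rho_1|A'|$ neighbours, and no vertex is isolated. Repeating, we partition $A$ and $B$ into balanced pairs whose ratios $\rho_k = |B_k|/|A_k|$ are non-decreasing. An edge from $x \in A_k$ to $y \in B_l$ has $l \le k$, so
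\[ \frac{1}{\sqrt{\pi(x)\pi(y)}} \le \frac12 \Big( \frac{\sqrt{\rho_k}}{\pi(x)} + \frac{1}{\sqrt{\rho_l}\,\pi(y)} \Big). \]
Multiplying by $\pi(x,y)$ and summing gives
$\Phi(A,B) \le \frac12 \sum_k ( \sqrt{\rho_k}\,|A_k| + |B_k|/\sqrt{\rho_k} )$, which is the stated bound.
\end{proof}

\subsection{Reducing to a bound on projections}

For the rest of the section we fix $N \ge 3$ and an $N$-balanced graph $R \subset X \times Y$, and write $\beta=\beta_N$ and $\gamma=\gamma_N$. There are finitely many such graphs for each $N$, so constants depending on $R$ can be taken to depend only on $N$.

\begin{proposition} \label{prop:proj}
If $n \ge 2$, the pair $(E,F)$ is independent in $R^n$, and $0<\delta \le 1-\beta$, then
\[ \sum_{j=1}^n \Big( \frac{\Phi(E^{(j)},F^{(j)})}{N^{n-1}} \Big)^{\beta+\delta} = O_N(1/\delta). \]
\end{proposition}

Assuming this, we prove the following statement, which for sum graphs is Theorem \ref{thm:two}(i).

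\begin{theorem} \label{thm:graph}
There is $K=K(N)$ such that for every independent pair $(E,F)$ in $R^n$ and $0<\e \le 1/3$ there are $I \subset [n]$ with $0<|I| \le K \e^{-\gamma} (\log \e^{-1})^{\gamma+1}$ and an independent pair $(E',F')$ in $R^I$ satisfying \eqref{eq:approx}.
\end{theorem}

\begin{proof}
Let $\ell = \lfloor K \e^{-\gamma} (\log \e^{-1})^{\gamma+1} \rfloor$ with $K$ large. If $n \le \ell$ we take $I=[n]$. Otherwise, Proposition \ref{prop:proj} with $\delta = 1/\log n$ gives a coordinate $j$ with
\begin{equation} \label{eq:step}
\frac{\Phi(E^{(j)},F^{(j)})}{N^{n-1}} = O_N\Big( \Big(\frac{\log n}{n}\Big)^{1/(\beta+\delta)} \Big) = O_N\Big( \Big(\frac{\log n}{n}\Big)^{1/\beta} \Big),
\end{equation}
where we used $n^\delta = e$. Take a maximal matching between $E^{(j)}$ and $F^{(j)}$ and delete its vertices. By maximality, the remaining sets $\tilde E, \tilde F$ form an independent pair in $R^{n-1}$. The densities of $E \setminus (\tilde E \times X)$ and $F \setminus (\tilde F \times Y)$, with the free factor in coordinate $j$, are bounded by \eqref{eq:step}.

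Repeat this step until $\ell$ coordinates remain, and let $(E',F')$ be the final pair. Since $1/\beta = 1+1/\gamma$, the total density lost on each side is
\[ O_N\Big( \sum_{m>\ell} \Big(\frac{\log m}{m}\Big)^{1/\beta} \Big) = O_N\big( \ell^{-1/\gamma} (\log \ell)^{1/\beta} \big) = O_N\big( K^{-1/\gamma} (\log K)^{1/\beta} \e \big), \]
which is at most $\e$ for large $K$.
\end{proof}

\subsection{Bounding projections via ranks} \label{sec:ranks}

An \emph{$R$-matrix} is a finite real matrix $M$ whose rows are labelled by elements of $X$ and whose columns are labelled by elements of $Y$, such that an entry can be non-zero only if its two labels are adjacent. Labels may be repeated. We write $M[A,B]$ for the submatrix formed by the rows with labels in $A$ and the columns with labels in $B$. The following definition applies to any bipartite graph.

\begin{definition}
A \emph{model} for $R$ is a finite formal sum $r = \sum_i c_i M_i$ of $R$-matrices with coefficients $c_i \ge 0$. We write $r(A,B) = \sum_i c_i \rk M_i[A,B]$. For $0<\alpha \le 1$, the model is \emph{$\alpha$-good} if $r(A,B) \ge \Phi(A,B)^\alpha$ for every pair $(A,B)$.
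\end{definition}

The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, and $t \mapsto t^\alpha$ is subadditive. So by Lemma \ref{lem:decomp}(ii), a model is $\alpha$-good as soon as
\begin{equation} \label{eq:good}
r(A,B) \ge (|A||B|)^{\alpha/2} \quad \text{for every balanced pair } (A,B).
\end{equation}
Given models $r,r'$ for $R,R'$, we obtain a model $r \otimes r'$ for $R \times R'$ by expanding bilinearly and taking Kronecker products. Our two ingredients are as follows.

\begin{proposition} \label{prop:model}
Every $N$-balanced graph has a $\beta_N$-good model $r$ with $r(X,Y) = N^{\beta_N}$.
\end{proposition}

\begin{proposition} \label{prop:product}
If $r$ and $r'$ are $\alpha$-good models for any two bipartite graphs, then $r \otimes r'$ is $\alpha$-good.
\end{proposition}

The use of ranks of matrices supported on a graph to study its powers goes back to Haemers \cite{H}. For the pattern $\{0,1\}$ in $\Z_3$, linear algebra was used by Calderbank, Frankl, Graham, Li and Shepp \cite{CFGLS} and by Blokhuis \cite{B} to find the Sperner capacity of the cyclic triangle. The proof below is a rank version of the argument that uses the Margulis--Russo formula to find a bias at which a monotone family has small total influence, as in the work of Dinur and Friedgut \cite{DF}.

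We will need the two incidence matrices of $R$. The matrix $M_X$ has a row for each $x \in X$, and for each edge $xy$ it has a column, labelled $y$, equal to the unit vector $e_x$. Symmetrically, $M_Y$ has a column for each $y \in Y$, and for each edge $xy$ it has a row, labelled $x$, equal to $e_y$. On a balanced pair $(A,B)$ their ranks are $|A|$ and $|B|$ respectively.

\begin{proof}[Proof of Proposition \ref{prop:proj}]
Take $r$ from Proposition \ref{prop:model}, put $\eta = \delta/(4N)$, and for $0 \le \tau \le \eta$ let
\[ r_\tau = (1-2\eta) N^{-\beta}\, r + \frac{\eta-\tau}{N} M_X + \frac{\eta+\tau}{N} M_Y. \]
Then $r_\tau(X,Y)=1$. For any other balanced pair, $t = |A||B|/N^2$ is at most $1-1/N$, so $t^{\delta/2} \le 1-2\eta$ and $r_\tau(A,B) \ge (1-2\eta)t^{\beta/2} \ge t^{(\beta+\delta)/2}$. (Here $\Phi(A,B) \ge \sqrt{|A||B|}$ by using a uniform flow.) Hence $N^{\beta+\delta} r_\tau$ is $(\beta+\delta)$-good, and Proposition \ref{prop:product} gives
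\begin{equation} \label{eq:rankbound}
r_\tau^{\otimes (n-1)}(E^{(j)},F^{(j)}) \ge \big( \Phi(E^{(j)},F^{(j)})/N^{n-1} \big)^{\beta+\delta}.
\end{equation}

Consider the polynomial $g(\tau) = r_\tau^{\otimes n}(E,Y^n)$. As rank is multiplicative under Kronecker products, $0 \le g(\tau) \le 1$. Let $P$ be a positive uniform flow on $(X,Y)$, with least value $p>0$. We claim that
\begin{equation} \label{eq:russo}
g'(\tau) \ge \frac pN \sum_{j=1}^n r_\tau^{\otimes (n-1)}(E^{(j)},F^{(j)}).
\end{equation}
Integrating over $[0,\eta]$ and using \eqref{eq:rankbound} will then prove the proposition, with the bound $4N^2/(p\delta)$.

Fix $j$, move coordinate $j$ to the front, and let $M$ be a matrix occurring in $r_\tau^{\otimes(n-1)}$. By the product rule, \eqref{eq:russo} will follow from
\begin{equation} \label{eq:delta}
\Delta := \rk (M_Y \otimes M)[E,Y^n] - \rk (M_X \otimes M)[E,Y^n] \ge p \rk M[E^{(j)},F^{(j)}].
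\end{equation}
For $x \in X$ let $U_x$ be the span of the rows of $M$ whose labels $x'$ satisfy $(x,x') \in E$, and for $y \in Y$ let $U_y = \sum_{x \sim y} U_x$. The two matrices defining $\Delta$ are block diagonal, with blocks indexed by $Y$ and by $X$ respectively, and so
\[ \Delta = \sum_y \dim U_y - \sum_x \dim U_x = \sum_{x \sim y} P(x,y) \dim (U_y/U_x) \ge p \sum_{x \sim y} \dim (U_y/U_x). \]
Let $U^+$ be the sum and $U^-$ the intersection of all $2N$ of these spaces. Build them up by adding one vertex at a time along a spanning tree of $R$. Adding $y$ along an edge $xy$ leaves the intersection unchanged and raises the dimension of the sum by at most $\dim(U_y/U_x)$. Adding $x$ along $xy$ leaves the sum unchanged and lowers the dimension of the intersection by at most the same amount. Therefore $\Delta \ge p \dim(U^+/U^-)$.

Now $U^+$ is the span of the rows with labels in $E^{(j)}$. If $(y,y') \in F$ then, as $(E,F)$ is independent, every vector of $U_y$ vanishes on the columns labelled $y'$. So $U^-$ vanishes on all columns with labels in $F^{(j)}$, and $\rk M[E^{(j)},F^{(j)}] \le \dim(U^+/U^-)$. This proves \eqref{eq:delta}.
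\end{proof}

\subsection{A good model in one dimension}

We first record two facts about the exponent. Put $\theta = (N^\beta-N+1)/2$, so that $\theta<1/2$.

\begin{lemma} \label{lem:exponent}
\begin{enumerate}[(i)]
\item $(k(k+1))^{\beta/2} \le k+\theta$ for every integer $k \ge 1$. In particular $\theta>0$.
\item $\gamma_N = (\frac12+o(1)) N^2 \log N$ as $N \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k \le (N-1)/2$, part (i) restates $\beta \ge \beta_{N,k}$. We treat $k \ge N/2$ by induction. Write $x = 1/k \le 1/2$, $s=\beta/2$ and $c=1-\beta$.

Suppose first that $c \le x^2/8$. Since $\frac14 \log 2 < \frac3{16}$, we have
\[ 2(1+x)^s \le 2\sqrt{1+x} \le 2+x-\tfrac14 x^2+\tfrac18 x^3 \le 2+x-\tfrac{3}{16}x^2 \le 2-2c\log 2+x \le 2^\beta+x^\beta. \]
Multiplying by $k^\beta$ gives $2(k(k+1))^s \le (2k)^\beta+1$. As $t^\beta-t$ decreases for $t \ge 1$, this is at most $2k+N^\beta-N+1 = 2(k+\theta)$.

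Suppose instead that $c \ge x^2/8$. It suffices to show that $(k(k+1))^s-(k(k-1))^s \le 1$. The left side increases with $s$, so we need only check the value of $s$ for which $c = x^2/8$; this has $s \ge 31/64$. The coefficients $\binom si$ with $i$ odd are positive and decreasing, so
\[ (1+x)^s-(1-x)^s \le 2sx \Big( 1+\frac{(1-s)(2-s)}{6} \cdot \frac{x^2}{1-x^2} \Big) \le (1-c)\,x\,(1+x^2/5). \]
After multiplication by $k^{1-c}$ this is at most $\exp(x^2/5-c(1+\log 2)) \le 1$, which completes (i).

For (ii), fix $k \le (N-1)/2$ and now put $c=1-\beta_{N,k}$ and $m=\sqrt{k(k+1)}$. Let $(a_i)$ consist of two copies of $m/N$ and $N-2k-1$ copies of $1/N$. Then \eqref{eq:beta} says that
\[ \sum_i a_i(a_i^{-c}-1) = \frac{2k+1-2m}{N} = \frac{1}{N(2k+1+2m)}. \]
The left side lies between $cS$ and $cN^cS$, where $S = \sum_i a_i \log(1/a_i) \ge \frac12 \log 2$. So $c=O(1/N)$, and uniformly in $k$ we have
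\[ 1/c = (1+o(1))(2k+1+2m)NS = (1+o(1))\,(4k+O(1))\,\big((N-2k)\log N+O(N)\big). \]
The maximum over $k$ is $(\frac12+o(1))N^2\log N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $D_X$ be the $R$-matrix with a row for each $x \in X$ and, for each $y \in Y$ and all distinct neighbours $x_1,x_2$ of $y$, a column $e_{x_1}-e_{x_2}$ labelled $y$. Define $D_Y$ by exchanging the roles of the two sides and of rows and columns. Our model is
\[ r = \theta M_X + \theta M_Y + (\tfrac12-\theta) D_X + (\tfrac12-\theta) D_Y. \]

To check \eqref{eq:good}, let $(A,B)$ be balanced, with $|A|=u$ and $|B|=v$. A linear dependence between the rows of $D_X[A,B]$ is a function on $X$ that vanishes outside $A$ and is constant on the neighbourhood of each $y \in B$. By connectedness it is constant on $\Gamma(B) \supset A$. Thus $\rk D_X[A,B]$ is $u-1$ if $\Gamma(B)=A$, and is $u$ otherwise. Treating $D_Y$ likewise, we obtain
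\[ r(A,B) = \frac{u+v}{2} - (\tfrac12-\theta)\big( 1_{\Gamma(B)=A} + 1_{\Gamma(A)=B} \big). \]
In particular $r(X,Y) = N-1+2\theta = N^\beta$.

Now let $(A,B) \ne (X,Y)$. By Lemma \ref{lem:decomp}(i) applied to $(X,Y)$, if $\Gamma(A)=B$ then $v>u$, and if $\Gamma(B)=A$ then $u>v$. So if $u=v$ then $r(A,B) = u \ge (uv)^{\beta/2}$, and if $u \ne v$ then $r(A,B) \ge (u+v-1)/2+\theta$. In the latter case we use Lemma \ref{lem:exponent}(i). If $u+v=2k+1$ then $r(A,B) \ge (k(k+1))^{\beta/2} \ge (uv)^{\beta/2}$. If $u+v=2k$ then $k \ge 2$ and
\[ r(A,B) \ge \sqrt{(k-1+\theta)(k+\theta)} \ge (k^2(k^2-1))^{\beta/4} \ge (k^2-1)^{\beta/2} \ge (uv)^{\beta/2}. \qedhere \]
\end{proof}

\subsection{Products of good models}

It remains to prove Proposition \ref{prop:product}. To see what it says, consider the $1$-good model $\frac12 M_X+\frac12 M_Y$. Its powers count points that agree in each coordinate with one end or the other of an edge between $E$ and $F$. In this case the proposition is a Brunn--Minkowski inequality for midpoints, similar in spirit to that of Ollivier and Villani \cite{OV}.

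We will use the fact that any bounded non-increasing $g: (0,\infty) \to [0,\infty)$ with bounded support satisfies
\begin{equation} \label{eq:lorentz}
\int_0^\infty g(\lambda)^\alpha \, d(\lambda^\alpha) \ge \Big( \int_0^\infty g(\lambda)\, d\lambda \Big)^\alpha \qquad (0<\alpha \le 1).
\end{equation}
Indeed, $\int_0^\lambda g \ge \lambda g(\lambda)$, so $(\int_0^\lambda g)^\alpha$ has derivative at most $\alpha \lambda^{\alpha-1} g(\lambda)^\alpha$ almost everywhere.

\begin{proof}[Proof of Proposition \ref{prop:product}]
Let the graphs be $R \subset X \times Y$ and $R' \subset X' \times Y'$. We verify \eqref{eq:good} for a balanced pair $(E,F)$ in $R \times R'$. Put $\kappa = |E|/|F|$ and $F_y = \{y' : (y,y') \in F\}$.

\medskip
\noindent \emph{Step 1: choosing a flow.}
Call $(y,x')$ the \emph{midpoint} of an edge from $(x,x') \in E$ to $(y,y') \in F$. Given a flow, let $h(y,x')$ be its total on the edges with midpoint $(y,x')$. Choose a uniform flow $\pi$ on $(E,F)$ minimising $\sum h \log h$. Some uniform flow is positive on all edges, and $t \log t$ has derivative $-\infty$ at $0$, so $h$ is positive on the midpoint of every edge. By first-order optimality, $\pi$ then has minimum cost among uniform flows when each edge costs the value of $\log h$ at its midpoint. Linear programming duality gives, after exponentiating, positive functions $\phi$ on $E$ and $\psi$ on $F$ such that
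\[ \phi(x,x')\,\psi(y,y') \le h(y,x') \]
on every edge, with equality wherever $\pi$ is positive.

Let $\phi_y(x') = \max \{ \phi(x,x') : (x,x') \in E,\ x \sim y \}$, or $0$ if there is no such $x$. Then
\begin{equation} \label{eq:dual}
\phi_y(x')\,\psi(y,y') \le h(y,x') \quad \text{whenever } y' \in F_y \text{ and } x' \sim y',
\end{equation}
and on every edge where $\pi$ is positive we have
\begin{equation} \label{eq:slack}
\phi(x,x') = \phi_y(x') \quad \text{and} \quad \phi_y(x')\,\psi(y,y') = h(y,x').
\end{equation}

\medskip
\noindent \emph{Step 2: choosing bases.}
Fix a matrix $M'$ of $r'$, with rows $1,\dots,m$ labelled $x_1',\dots,x_m'$. Order the elements of $(0,\infty) \times [m]$ by putting $(\lambda,i)$ before $(\mu,j)$ if $\lambda>\mu$, or if $\lambda=\mu$ and $i<j$. For $y \in Y$, list the rows $i$ of $M'[X',F_y]$ with $\phi_y(x_i')>0$ in the order of $(\phi_y(x_i'),i)$, and let $S_y$ be the set of those that are not in the span of the earlier ones. For each $i \in S_y$ there is then a vector $w_{y,i} \in \R^m$ in the column space of $M'[X',F_y]$ that equals $1$ at $i$ and $0$ at all earlier rows of this list. Define
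\[ T_{M'}(y) = \sum_{i \in S_y} h(y,x_i')^{\alpha/2}. \]

\medskip
\noindent \emph{Step 3: using that $r$ is good.}
We show that, with the norm of $\ell^{1/\alpha}(Y)$,
\begin{equation} \label{eq:first}
(r \otimes M')(E,F) \ge \| T_{M'} \|_{1/\alpha}.
\end{equation}
For $\lambda>0$ and $i \in [m]$ let
\[ A_{\lambda,i} = \{x : (x,x_i') \in E,\ \phi(x,x_i')=\lambda\}, \qquad B_{\lambda,i} = \{y : i \in S_y,\ \phi_y(x_i')=\lambda\}. \]
Let $M$ be a matrix of $r$. A row of $(M \otimes M')[E,F]$ is indexed by $(a,j)$, where $a$ is a row of $M$ whose label $x$ satisfies $(x,x_j') \in E$; give it the class $(\phi(x,x_j'),j)$. For each column $b$ of $M$, with label $y$ say, and each $i \in S_y$, the restriction of $b \otimes w_{y,i}$ to these rows lies in the column space of $(M \otimes M')[E,F]$; give it the class $(\phi_y(x_i'),i)$.

The entry of this vector in row $(a,j)$ is $M(a,b)\,w_{y,i}(j)$. If the two classes agree then $j=i$ and the entry is $M(a,b)$. If the class of the row comes strictly earlier then the entry is zero. Indeed, $M(a,b) \ne 0$ implies $x \sim y$ and so $\phi_y(x_j') \ge \phi(x,x_j')$, whence $j$ precedes $i$ in the list for $y$. These vectors therefore form a block triangular matrix, and
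\[ \rk (M \otimes M')[E,F] \ge \sum_{\lambda,i} \rk M[A_{\lambda,i},B_{\lambda,i}]. \]
Summing over $M$ with its coefficients gives $(r \otimes M')(E,F) \ge \sum_{\lambda,i} \Phi(A_{\lambda,i},B_{\lambda,i})^\alpha$.

Consider the flow $(x,y) \mapsto \sum_{y'} \pi((x,x_i'),(y,y'))$ on $(A_{\lambda,i},B_{\lambda,i})$. Its total at each $x$ is at most $1$. Its total at $y \in B_{\lambda,i}$ is exactly $h(y,x_i')$, since by \eqref{eq:slack} all flow with midpoint $(y,x_i')$ comes from $A_{\lambda,i} \times \{x_i'\}$. Hence
\[ \Phi(A_{\lambda,i},B_{\lambda,i})^\alpha \ge \Big( \sum_{y \in B_{\lambda,i}} h(y,x_i')^{1/2} \Big)^\alpha = \big\| 1_{B_{\lambda,i}}\, h(\cdot,x_i')^{\alpha/2} \big\|_{1/\alpha}. \]
The functions on the right sum to $T_{M'}$, so the triangle inequality gives \eqref{eq:first}.

\medskip
\noindent \emph{Step 4: using that $r'$ is good.}
Let $T$ be the sum of the functions $T_{M'}$, weighted by the coefficients of $r'$. We show that for each $y \in Y$,
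\begin{equation} \label{eq:second}
T(y) \ge (\sqrt\kappa\, |F_y|)^\alpha.
\end{equation}
For $\lambda,\mu>0$ let $A'_\lambda = \{x' : \phi_y(x') \ge \lambda^2\}$ and $B'_\mu = \{y' \in F_y : \psi(y,y') \ge \mu^2\}$. The rows of $M'$ with labels in $A'_\lambda$ form an initial segment of the list for $y$, so the row space of $M'[A'_\lambda,B'_\mu]$ is spanned by its non-zero rows $i \in S_y$. For such a row, $x_i'$ has a neighbour in $B'_\mu$. By \eqref{eq:dual} it follows that
\[ \rk M'[A'_\lambda,B'_\mu] \le \big| \{ i \in S_y : \lambda^2 \le \phi_y(x_i'),\ \mu^2 \le h(y,x_i')/\phi_y(x_i') \} \big|. \]
The integral of the right side against $d(\lambda^\alpha)\,d(\mu^\alpha)$ is $T_{M'}(y)$. Summing over $M'$, and then applying \eqref{eq:lorentz} in each variable, we get
\[ T(y) \ge \iint \Phi(A'_\lambda,B'_\mu)^\alpha \, d(\lambda^\alpha)\, d(\mu^\alpha) \ge \Big( \iint \Phi(A'_\lambda,B'_\mu) \, d\lambda \, d\mu \Big)^\alpha. \]
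The flow $\pi_y(x',y') = \sum_x \pi((x,x'),(y,y'))$ has total $h(y,x')$ at $x'$ and $\kappa$ at $y' \in F_y$, and restricting it to $(A'_\lambda,B'_\mu)$ can only decrease these totals. Using these restrictions in the definition of $\Phi$, and then \eqref{eq:slack}, we find
\[ \iint \Phi(A'_\lambda,B'_\mu)\, d\lambda\, d\mu \ge \sum_{x',y'} \pi_y(x',y') \sqrt{\frac{\phi_y(x')\psi(y,y')}{h(y,x')\,\kappa}} = \sum_{x',y'} \frac{\pi_y(x',y')}{\sqrt\kappa} = \sqrt\kappa\,|F_y|. \]
This proves \eqref{eq:second}.

\medskip
Finally, \eqref{eq:first}, the triangle inequality and \eqref{eq:second} give
\[ (r \otimes r')(E,F) \ge \|T\|_{1/\alpha} \ge \Big( \sum_y \sqrt\kappa\,|F_y| \Big)^\alpha = (|E||F|)^{\alpha/2}. \qedhere \]
\end{proof}

\section{Lower bounds} \label{sec:lower}

Our examples are modelled on the address function from the analysis of Boolean functions: a short block of coordinates selects one coordinate of a long block, and it is there that the sum avoids $Z_0$. Throughout, $G$ has order $N$ and $\emptyset \ne Z_0 \ne G$. A \emph{solution} in sets $A^1,\dots,A^d \subset G^L$ is a tuple in $A^1 \times \dots \times A^d$ with sum in $Z_0^L$. A \emph{matching} is a set of solutions any two of which differ in all $d$ entries.

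\subsection{Addresses}

\begin{lemma} \label{lem:address}
Let $A_t^k \subset G^L$, for $t \in [T]$ and $k \in [d]$, be sets of size $m \ge 1$. Suppose that $A_t^1,\dots,A_t^d$ have a matching of size $m$ for each $t$, and that $A^1_{t_1},\dots,A^d_{t_d}$ have no solution unless $t_1=\dots=t_d$. Then $C(d,G,Z_0,\e)>T/2$ whenever $\e < Tm/(2dN^{L+1})$.
\end{lemma}

\begin{proof}
The hypotheses imply that $A_1^k,\dots,A_T^k$ are disjoint for each $k$. Fix $z \in Z_0$ and $g_1,\dots,g_d \in G$ with sum outside $Z_0$. In $G^{L+T}$ define
\[ E_{k,t} = A_t^k \times \{u \in G^T : u_t = g_k\}, \qquad E_k = \bigcup_t E_{k,t}. \]
A solution in $E_1,\dots,E_d$ would use the same $t$ in each summand, and would then fail in coordinate $L+t$. So there is none.

Suppose that $|I| \le T/2$ and that $E_1',\dots,E_d' \subset G^I$ have no solution. Take any $t$ with $L+t \notin I$. Choose a random tuple in $E_{1,t} \times \dots \times E_{d,t}$ by taking a uniform member of the matching in the first $L$ coordinates, $(g_1,\dots,g_d)$ in coordinate $L+t$, and independent uniform tuples with sum $z$ in the other coordinates. Its $k$th entry is uniform on $E_{k,t}$. Its restriction to $I$ is always a solution, so for some $k$ its $k$th entry is outside $E_k' \times G^{I^c}$. Hence the densities of the $d$ sets $E_{k,t} \setminus (E_k' \times G^{I^c})$ sum to at least $m/N^{L+1}$. There are at least $T/2$ choices of $t$, so some $E_k \setminus (E_k' \times G^{I^c})$ has density at least $Tm/(2dN^{L+1})$.
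\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:several}(ii)]
Choose $z \in Z_0$ and $g \in G$ with $z+g \notin Z_0$. Index the summands by $\Z_d$, the addresses by $t \in \{0,1\}^\ell$, and $L=d\ell$ coordinates by $[\ell] \times \Z_d$. Let $A_t^k$ consist of the single vector that has $t(i)g$ in coordinate $(i,k)$ and $-t(i)g$ in coordinate $(i,k-1)$ for each $i$, and zeros elsewhere; for one fixed $k$ we also add $z$ to every coordinate.

With addresses $t_k$, the sum has $z+(t_k(i)-t_{k+1}(i))g$ in coordinate $(i,k)$. This is always $z$ if the addresses agree, and is somewhere $z+g$ if they do not. By Lemma \ref{lem:address}, $C(d,G,Z_0,\e)>2^{\ell-1}$ whenever $\e<N^{-d\ell-1}/(2d)$. Taking the largest such $\ell$ gives the result.
\end{proof}

\subsection{The optimal exponent}

To obtain the right exponent we build the addresses from a triangular partition of the sum graph.

\begin{lemma} \label{lem:chain}
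Suppose that the sum graph of $(G,Z_0)$ is partitioned into $q \ge 2$ balanced pairs $(A_i,B_i)$, with $|A_i| = |B_{q+1-i}|$ for all $i$ and with no edge between $A_i$ and $B_j$ for $i>j$. Suppose that $\alpha \in (0,1)$ satisfies $\sum_i (|A_i||B_i|)^{\alpha/2} = N^\alpha$. Then as $\e \to 0$ we have
\[ C(2,G,Z_0,\e) \ge \e^{-\alpha/(1-\alpha)} (\log \e^{-1})^{-O(1)}. \]
\end{lemma}

\begin{proof}
The numbers $p_i = (|A_i||B_i|/N^2)^{\alpha/2}$ sum to $1$ and satisfy $p_i = p_{q+1-i}$. For large $\ell$ put $n_i = \lfloor p_i \ell \rfloor$ and $L = \sum_i n_i$. Our addresses are the $T$ words $w \in [q]^L$ in which each letter $i$ occurs $n_i$ times, with the sets $A_w = \prod_j A_{w_j}$ and $B_w = \prod_j B_{w_j}$.

By symmetry these sets all have the same size $m$. A product of uniform flows is uniform, so by Hall's theorem $(A_w,B_w)$ has a perfect matching. An edge between $A_w$ and $B_{w'}$ forces $w_j \le w'_j$ for every $j$, and so $w=w'$, as the two words have the same sum. Thus Lemma \ref{lem:address} applies.

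Put $\mu = m/N^L$. Then $\mu^\alpha = \prod_i p_i^{n_i}$, so $\mu = \Theta(e^{-a\ell})$ for some $a>0$, and Stirling's formula gives $T\mu^\alpha \ge \ell^{-N}$ for large $\ell$. Take the largest $\ell$ with $\ell^{-N}\mu^{1-\alpha}>4N\e$. Then $\ell = O(\log \e^{-1})$ and $\mu^{1-\alpha} = O(\e \ell^N)$. As $\e<T\mu/(4N)$, we conclude that $C(2,G,Z_0,\e)>T/2 \ge \ell^{-N}\mu^{-\alpha}/2$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
The sum graph of $(\Z_N,\{0,1\})$ is a cycle of length $2N$. Choose $k$ with $\beta_{N,k}=\beta_N$ and cut the cycle into $q=N-2k+1$ consecutive paths $(A_i,B_i)$: first a path on $2k+1$ vertices with both ends in $X$, then $N-2k-1$ single edges, and last a path on $2k+1$ vertices with both ends in $Y$. The edges that were cut join $A_i$ to $B_{i+1}$ for $i<q$, and $A_1$ to $B_q$.

Single edges are balanced. So are the two longer paths, by Lemma \ref{lem:decomp}(i), as any $j \le k$ vertices on the larger side have at least $j$ neighbours. By \eqref{eq:beta}, Lemma \ref{lem:chain} applies with $\alpha=\beta_N$.
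\end{proof}

\section{Extensions} \label{sec:ext}

We now return to upper bounds, first for any number of summands and then for general functions. Both will be deduced from the results of Section \ref{sec:two}.

\subsection{Extending to several summands}

It is natural to merge all summands but one. A matching of solutions need not survive this, as many of its partial sums may coincide. However, the next lemma shows that in terms of $\Phi$ nothing is lost for at least one of two ways of merging.

\begin{lemma} \label{lem:merge}
Suppose that $A^1,\dots,A^d \subset G^n$ have a matching of size $m \ge 1$, and let $B^k = \sum_{l \ne k} A^l$. Then $\Phi(A^1,B^1)\,\Phi(A^2,B^2) \ge m^2$ in the $n$th power of the sum graph.
\end{lemma}

\begin{proof}
Among random solutions with the same $d$ marginals as a uniform member of the matching, let $(U_1,\dots,U_d)$ have the largest entropy. Write $\overline{U_k} = (U_l)_{l \ne k}$, $V_k = \sum_{l \ne k} U_l$ and $S = U_k+V_k$. Then $U_k$ and $\overline{U_k}$ are conditionally independent given $V_k$. Otherwise we could make them so while keeping the laws of $(U_k,V_k)$ and of $\overline{U_k}$, and this would give a random solution with the same marginals and larger entropy.

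It follows that $H(U_1 \mid V_1) = H(U_1 \mid \overline{U_1}) = H(S \mid \overline{U_1}) \le H(S \mid U_2)$, and so
\[ H(V_1)-H(U_1) = H(V_1 \mid U_1)-H(U_1 \mid V_1) \ge H(S \mid U_1)-H(S \mid U_2). \]
Adding the same inequality with $1$ and $2$ exchanged gives $H(V_1)+H(V_2) \ge H(U_1)+H(U_2) = 2\log m$. Finally, the law of $(U_k,V_k)$ is a flow on $(A^k,B^k)$, so by Jensen's inequality $\log \Phi(A^k,B^k) \ge \frac12 (H(U_k)+H(V_k))$. Summing over $k=1,2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:several}(i)]
Suppose that $E_1+\dots+E_d$ avoids $Z_0^n$, and let $F_k = \sum_{l \ne k} E_l$. Let $m_j$ be the largest size of a matching in $E_1^{(j)},\dots,E_d^{(j)}$. Projection commutes with addition, so Lemma \ref{lem:merge} gives $m_j \le \max_{k=1,2} \Phi(E_k^{(j)},F_k^{(j)})$. Proposition \ref{prop:proj}, applied to the independent pairs $(E_1,F_1)$ and $(E_2,F_2)$, now gives
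\[ \sum_j (m_j/N^{n-1})^{\beta_N+\delta} = O_N(1/\delta). \]
So for large $n$ there is some $j$ for which $m_j/N^{n-1}$ obeys the bound in \eqref{eq:step}. Take a largest matching for this $j$, and for each $k$ delete its $k$th entries from $E_k^{(j)}$. No solution remains, and each $E_k$ has lost density at most $m_j/N^{n-1}$. We iterate and sum the losses exactly as in the proof of Theorem \ref{thm:graph}. No constant depends on $d$.
\end{proof}

\subsection{Extending to general functions} \label{sec:functions}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Let $R = f^{-1}(Z_0) \subset X \times Y$.

Suppose that $\sigma<1$. Replace each vertex of $X$ by $3|Y|$ copies and each vertex of $Y$ by $3|X|$ copies, obtaining a graph with sides of size $N=3|X||Y|$. In this graph any independent pair of non-empty sets has fewer than $N$ vertices in total. So there are no isolated vertices, and $|\Gamma(A)|>|A|$ for each non-empty proper subset $A$ of a side. By Lemma \ref{lem:decomp}(i) the graph is $N$-balanced. Apply Theorem \ref{thm:graph} to the preimages of $E$ and $F$, and let $E',F'$ be the images of the resulting sets. These form an independent pair satisfying \eqref{eq:approx}.

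For the other two cases, let $(A,B)$ attain $\sigma$ and put $a=|A|/|X|$, $b=|B|/|Y|$. For $0<\lambda<1$, let $E_n \subset X^n$ consist of the points with more than $\lambda n$ coordinates in $A$, and $F_n \subset Y^n$ of those with more than $(1-\lambda)n$ coordinates in $B$. This pair is independent by the pigeonhole principle.

If $\sigma>1$, take $1-b<\lambda<a$. By Hoeffding's inequality, $E_\ell$ and $F_\ell$ have density at least $1-\e$ for some $\ell=O(\log \e^{-1})$. They serve as $E'$ and $F'$ whenever $n \ge \ell$, and for $n<\ell$ we take $I=[n]$.

If $\sigma=1$, take $\lambda=a$, and fix $C$ and $\e<1/6$. For large $n$, by the central limit theorem, $E_n$ and $F_n$ have density at least $1/3$ after any fixing of at most $C$ coordinates. So sets $E',F'$ approximating them as in \eqref{eq:approx}, with $|I| \le C$, have densities at least $1-3\e>1/2$. But $\sigma \le 1$ is Hall's condition for the existence of a coupling of the uniform measures on $X$ and $Y$ supported on $R$. The product of $|I|$ copies of this coupling gives positive probability to $E' \times F'$, so $(E',F')$ is not independent.
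\end{proof}

If $f$ is a latin square of order $N \ge 3$ and $Z_0 \ne \emptyset$, then $R=f^{-1}(Z_0)$ is regular. If $R$ is disconnected then $\sigma=1$, and if it is connected then Theorem \ref{thm:graph} applies directly. So the structure theorem holds for a latin square exactly when $R$ is connected, and then with the same bound as for abelian groups.

The method also applies to a single independent set $E$ in a power of a connected non-bipartite regular graph on $N$ vertices. The bipartite double cover of such a graph is $N$-balanced. We run the proof of Theorem \ref{thm:graph} with $F=E$, deleting both ends of each matching edge from $E^{(j)}$, which at most doubles the loss. Thus $E$ is contained, up to density $\e$, in an independent set depending on at most $\e^{-\gamma_N+o(1)}$ coordinates. For independent sets in these graphs this replaces the tower in \cite[Corollary 3.2]{FR} by a polynomial.

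\section{Further discussion} \label{sec:further}

Theorem \ref{thm:two} determines the worst case among groups of order $N$ up to a power of $\log \e^{-1}$; we have not determined that power. For a particular $Z_0$ the exponent can be much smaller than $\gamma_N$. The upper bound used nothing about $\beta_N$ beyond Proposition \ref{prop:model}, so any $\alpha$-good model with $r(X,Y)=N^\alpha$ and $\alpha<1$ gives the exponent $\alpha/(1-\alpha)$. Here is another case in which this meets Lemma \ref{lem:chain}.

\begin{example}
Let $N \ge 3$ and $Z_0 = G \setminus \{0\}$, and define $\alpha \in (0,1)$ by $2(N-1)^{\alpha/2}=N^\alpha$. Choose distinct reals $(t_x)_{x \in G}$ and let $M(x,y) = t_x-t_{-y}$. On a balanced pair $M$ has rank $2$, unless one of the sets is a singleton, in which case it has rank $1$ and $|A||B| \le N-1$. So the model consisting of $M$ with coefficient $N^\alpha/2$ is $\alpha$-good. Lemma \ref{lem:chain} applies with $A_1=B_2=G \setminus \{0\}$ and $A_2=B_1=\{0\}$. Hence $C(2,G,Z_0,\e) = \e^{-\gamma+o(1)}$ with $\gamma = \log 4/\log \frac{N^2}{4(N-1)}$.
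\end{example}

\begin{question}
What is the exponent of $C(2,G,Z_0,\e)$ for a general admissible set $Z_0$?
\end{question}

Finally, the exponent in Theorem \ref{thm:several}(i) is optimal as a bound valid for all $d$, but the example showing this has two summands. For a fixed $d \ge 3$ our upper and lower bounds are both polynomial, with exponents that do not match.

\begin{question}
What is the exponent of $C(3,\Z_p,\{0,1\},\e)$? Is it smaller than $\gamma_p$?
\end{question}

\end{document}
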